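\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{\par\smallskip\noindent{\bf Proof.} }
{\hfill\rule{6.5pt}{6.5pt}\par\medskip}
\numberwithin{equation}{section}

\newcommand{\hL}{\hat L}
\newcommand{\ov}{\overline}
\newcommand{\PP}{\mathcal P}
\newcommand{\MM}{\mathcal M}
\newcommand{\DD}{\mathcal D}
\newcommand{\WW}{\mathcal W}
\newcommand{\nord}[1]{\mathopen{:}\,#1\,\mathclose{:}}

\title{A short proof of the Wick theorem and the universal matrix Capelli
identities for Reflection Equation algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gurevich, Saponov and Zaitsev proved a Wick theorem and universal matrix Capelli
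identities for quantum differential operators on the Reflection Equation algebra
of any skew-invertible Hecke symmetry. We give a simpler proof of both results in
the same generality. Once the matrices of coordinates and derivatives are twisted
by a Coxeter element of the braid group, the Capelli identity takes the form of
Boole's formula $x^k\partial^k=\theta(\theta-1)\cdots(\theta-k+1)$ and follows by
the same one-line argument. The Wick theorem is obtained by reading this identity
for two values of the constant term in the Leibniz rule.
\end{abstract}

{\bf AMS Mathematics Subject Classification, 2020: 17B37, 81R50}

\section{Introduction}

The purpose of this paper is to give a short proof of the quantum Wick theorem
and the universal matrix Capelli identities of \cite{GSZ}. We begin with the
objects which enter these statements.

Let $V$ be a complex vector space of dimension $N$. An operator
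$R\in\mathrm{End}(V^{\otimes2})$ is a {\it Hecke symmetry} if
\begin{equation}
R_1R_2R_1=R_2R_1R_2,\qquad R^2=I+\omega R,\qquad \omega=q-q^{-1},\quad
q\in\mathbb C\setminus\{0,\pm1\}.
\label{hecke}
\end{equation}
Here $R_i$ is $R$ acting in the factors $i,i+1$ of a tensor power of $V$, and $I$
is the identity operator. An $N\times N$ matrix $X$ with entries in any algebra
has the copies
$$
X_{\ov1}=X_1=X\otimes I\otimes\dots\otimes I,\qquad
X_{\ov{i+1}}=R_iX_{\ov i}R_i^{-1}.
$$
We write $X_{\ov{1\to k}}=X_{\ov1}\cdots X_{\ov k}$ and
$X_{\ov{k\to1}}=X_{\ov k}\cdots X_{\ov1}$.

For $h\in\{0,1\}$, let $\WW_h$ be the unital algebra generated by the entries of
two $N\times N$ matrices $M=\|m_i^j\|$ and $D=\|\partial_i^j\|$ with the relations
\begin{align}
R_1M_1R_1M_1&=M_1R_1M_1R_1,\label{MM}\\
R_1^{-1}D_1R_1^{-1}D_1&=D_1R_1^{-1}D_1R_1^{-1},\label{DD}\\
D_1R_1M_1&=R_1M_1R_1^{-1}D_1R_1^{-1}+hI.\label{DM}
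\end{align}
Taken separately, (\ref{MM}) and (\ref{DD}) define the Reflection Equation
algebras $\MM(R)$ and $\DD(R^{-1})$. The algebra $\WW_1$ is their quantum double
\cite{GPS}, whose elements are the quantum differential operators. The algebra
$\WW_0$ is the one in which normal ordering is carried out.

Put $\hL=MD$, and define the Jucys--Murphy matrices $J_i$ and the matrices
$\PP_i$ by
$$
J_1=I,\qquad J_{i+1}=R_iJ_iR_i,\qquad \PP_i=\frac{I-J_i^{-1}}{\omega}.
$$
The universal Capelli identities are the following equalities over $\WW_1$:
\begin{equation}
\hL_1(\hL_{\ov2}-\PP_2)\cdots(\hL_{\ov k}-\PP_k)
=M_{\ov{1\to k}}\,D_{\ov{k\to1}}\,J_1^{-1}\cdots J_k^{-1}.
\label{cap}
\end{equation}
They were stated in \cite{Z}, and in \cite{GSZ} they were deduced from the Wick
theorem. They generalize the higher Capelli identities of Okounkov
\cite{Ok1,Ok2} and their quantum versions from \cite{GPeS} (one-row and
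one-column diagrams) and \cite{JLM} (all diagrams, Drinfeld--Jimbo $R$-matrix).

The earlier proofs of the quantum identities known to us
\cite{GPeS,JLM,GSZ,LLZ} follow one inductive scheme; for the classical case see
\cite{Mo}. One moves $\hL_{\ov k}$ through the matrices
$D_{\ov1},\dots,D_{\ov{k-1}}$. Each step produces a chain of $R$-matrices and a
remainder term. One then has to show that the chains multiply to $J_k^{-1}$ and
that the remainders add up to $\PP_k$, or to their eigenvalues if an idempotent
is present. For the Wick theorem, a second computation of this kind is made in
\cite{GSZ} to find the normally ordered products.

Our proof has no chains to multiply and no remainders to add. It imitates the
case of one variable, where $\theta=x\partial$ satisfies
$\theta\partial=\partial(\theta-1)$, so that
$$
x^{i+1}\partial^{i+1}=x^i\,\theta\,\partial^i=x^i\partial^i\,(\theta-i).
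$$
We show that the matrices $M_1S$ and $S^{-1}D_1$, where $S=R_1\cdots R_{k-1}$,
can take the places of $x$ and $\partial$ in this line. The value of $h$ plays no
role, so the normally ordered products are found at the same time.

Twisting by a Coxeter element is a known device in the theory of Cherednik
algebras, where it gives the raising and lowering operators \cite{KS,Gr,BEF}. The
relations of Section~\ref{sec:3} are modelled on those for the generators
$\sigma,\tau,u_i$ in \cite[Section~2]{W}, and a link between quantum differential
operators and double affine Hecke algebras is established in \cite{Jo}. We use no
results of these papers. Our contribution is to apply the device to the Capelli
and Wick formulas.

Section~\ref{sec:2} records two standard consequences of the braid relation. The
Capelli identities are proved in Section~\ref{sec:3}. In Section~\ref{sec:4} we
deduce the Wick theorem and compare the argument with the earlier ones.

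\section{Preliminaries}
\label{sec:2}

Fix $k\ge2$. All matrices in this section and the next act in $V^{\otimes k}$.
The braid relation gives
\begin{equation}
(R_1\cdots R_j)\,R_i=R_{i+1}\,(R_1\cdots R_j),\qquad
R_i\,(R_j\cdots R_1)=(R_j\cdots R_1)\,R_{i+1},\qquad i<j.
\label{chain}
\end{equation}
Moreover, $X_1$ commutes with $R_2,\dots,R_{k-1}$ for any matrix $X$. Passing
$R_i$ through the products
$X_{\ov j}=(R_{j-1}\cdots R_1)X_1(R_{j-1}\cdots R_1)^{-1}$ and
$J_j=(R_{j-1}\cdots R_1)(R_1\cdots R_{j-1})$, we get
\begin{equation}
R_iX_{\ov j}=X_{\ov j}R_i,\qquad R_iJ_j=J_jR_i,\qquad i\le j-2.
\label{comm}
\end{equation}
Next, conjugation by $S=R_1\cdots R_{k-1}$ sends $X_1$ to $X_{\ov2}$ and, for
$i\le k-2$, sends $R_i$ to $R_{i+1}$. Hence it sends $X_{\ov i}$ to
$X_{\ov{i+1}}$ for $i<k$, that is,
\begin{equation}
X_{\ov i}=S^{\,i-1}X_1S^{\,1-i},\qquad 1\le i\le k.
\label{shift}
\end{equation}

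\section{Twisted matrices and Capelli identities}
\label{sec:3}

Consider the following matrices over $\WW_h$:
$$
x=M_1S,\qquad y=S^{-1}D_1,\qquad
\theta_i=(\hL_{\ov i}-h\PP_i)\,J_i=\hL_{\ov i}J_i-h\,\frac{J_i-I}{\omega},
\quad 1\le i\le k.
$$
The map $Z\mapsto R_iZR_i$ takes $\hL_{\ov i}J_i$, $J_i$ and $I$ to
$\hL_{\ov{i+1}}J_{i+1}$, $J_{i+1}$ and $I+\omega R_i$ respectively. Therefore
\begin{equation}
\theta_1=\hL_1=xy,\qquad \theta_{i+1}=R_i\theta_iR_i-hR_i.
\label{rec}
\end{equation}

\begin{lemma}\label{lem}
For $1\le i\le k-1$ we have $\theta_i\,y=y\,\theta_{i+1}$.
\end{lemma}

\begin{proof}
By (\ref{DM}) and then (\ref{DD}),
\begin{equation}
D_1\theta_2=(D_1R_1M_1-hI)D_1R_1=R_1M_1R_1^{-1}D_1R_1^{-1}D_1R_1
=R_1M_1D_1R_1^{-1}D_1=\hL_{\ov2}D_1.
\label{two}
\end{equation}
Since $\hL_{\ov2}=S\theta_1S^{-1}$, this is the claim for $i=1$. For $i\le k-2$
we have $R_iy=yR_{i+1}$ by (\ref{chain}), so the claim for $i$ gives
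$$
\theta_{i+1}\,y=(R_i\theta_iR_i-hR_i)\,y
=y\,(R_{i+1}\theta_{i+1}R_{i+1}-hR_{i+1})=y\,\theta_{i+2},
$$
which is the claim for $i+1$.
\end{proof}

\begin{theorem}\label{main}
For any Hecke symmetry $R$ and any $k\ge1$, the identity
\begin{equation}
\hL_1(\hL_{\ov2}-h\PP_2)\cdots(\hL_{\ov k}-h\PP_k)
=M_{\ov{1\to k}}\,D_{\ov{k\to1}}\,J_1^{-1}\cdots J_k^{-1}
\label{caph}
\end{equation}
holds over $\WW_h$. For $h=1$ it is the universal Capelli identity
{\rm(\ref{cap})}.
\end{theorem}

\begin{proof}
For $k=1$ this is the definition of $\hL$. Let $k\ge2$. By Lemma~\ref{lem},
$$
x^{i+1}y^{i+1}=x^i\,\theta_1\,y^i=x^iy^i\,\theta_{i+1},\qquad 0\le i\le k-1.
$$
By (\ref{shift}), $M_{\ov{1\to k}}=x^kS^{-k}$ and $D_{\ov{k\to1}}=S^ky^k$. Thus
$$
M_{\ov{1\to k}}\,D_{\ov{k\to1}}=x^ky^k=\theta_1\theta_2\cdots\theta_k.
$$
Multiply on the right by $J_1^{-1}\cdots J_k^{-1}$. The matrix $J_i$ is a word in
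$R_1,\dots,R_{i-1}$, so by (\ref{comm}) it commutes with $\theta_j$ for $j>i$. We
obtain $(\theta_1J_1^{-1})\cdots(\theta_kJ_k^{-1})$, which is the left hand side
of (\ref{caph}).
\end{proof}

\begin{remark}\rm
The proof does not use relation (\ref{MM}), skew-invertibility of $R$ or
genericity of $q$. It also applies when $R^2=I$, with no passage to a limit. In
that case $J_i=I$, and we put $\PP_1=0$, $\PP_{i+1}=R_i\PP_iR_i+R_i$, so that
$\theta_i=\hL_{\ov i}-h\PP_i$ again satisfies (\ref{rec}). For the usual flip
$R=P$ this gives $\PP_j=\sum_{i<j}P_{ij}$. If moreover $N=h=1$, then (\ref{caph})
is Boole's formula.
\end{remark}

\section{Normally ordered products and the Wick formula}
\label{sec:4}

To define normal ordering we assume, as in \cite{GSZ}, that $R$ is
{\it skew-invertible}:
$$
\mathrm{Tr}_2\,R_{12}\Psi_{23}=\mathrm{Tr}_2\,\Psi_{12}R_{23}=P_{13}
\quad\mbox{for some }\Psi\in\mathrm{End}(V^{\otimes2}).
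$$
Then (\ref{DM}) can be solved for each product $\partial_i^jm_r^s$, and the
resulting rule for moving derivatives to the right preserves the defining ideals
of $\MM(R)$ and $\DD(R^{-1})$. In other words, multiplication is a linear
isomorphism $\MM(R)\otimes\DD(R^{-1})\to\WW_h$. For $h=1$ this is the
construction of the quantum double, see \cite{GPS} and \cite[Section~2]{GPeS}.
The two ideals are homogeneous, so the case $h=0$ follows by keeping the terms of
top degree. This fact serves only to make the next definition unambiguous.

\begin{definition}\label{def}\rm
Let $F$ be a noncommutative polynomial in the symbols $m_i^j$ and $\partial_i^j$.
Write its image in $\WW_0$ as $\sum_sb_sa_s$ with $b_s\in\MM(R)$ and
$a_s\in\DD(R^{-1})$. The {\it normally ordered form} $\nord{F}$ is the same sum
read in $\WW_1$. Matrices are ordered entry by entry.
\end{definition}

This is the ordering of \cite[Section~5]{GSZ}: the derivatives are moved to the
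right by the rule (\ref{DM}) with its constant term omitted.

\begin{theorem}\label{wick}
For any skew-invertible Hecke symmetry $R$ and any $k\ge1$, we have over $\WW_1$
\begin{equation}
\nord{\hL_{\ov{1\to k}}}
=M_{\ov{1\to k}}\,D_{\ov{k\to1}}\,J_1^{-1}\cdots J_k^{-1},
\label{nf}
\end{equation}
together with the Wick formula
\begin{equation}
\nord{\hL_{\ov{1\to k}}}\;\hL_{\ov{k+1}}
=\nord{\hL_{\ov{1\to k+1}}}+\nord{\hL_{\ov{1\to k}}}\;
\frac{I-J_{k+1}^{-1}}{q-q^{-1}}.
\label{wf}
\end{equation}
\end{theorem}

\begin{proof}
The right hand side of (\ref{caph}) has all its derivatives on the right, so
Theorem~\ref{main} with $h=0$ gives (\ref{nf}). Theorem~\ref{main} with $h=1$ now
reads
$$
\nord{\hL_{\ov{1\to k}}}=\hL_1(\hL_{\ov2}-\PP_2)\cdots(\hL_{\ov k}-\PP_k)
\qquad\mbox{for all }k.
$$
Hence $\nord{\hL_{\ov{1\to k+1}}}
=\nord{\hL_{\ov{1\to k}}}\,(\hL_{\ov{k+1}}-\PP_{k+1})$, which is (\ref{wf}).
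\end{proof}

\begin{remark}\label{side}\rm
As observed in \cite{GSZ}, the factors $J_s^{-1}$ in (\ref{nf}) may also be
written on the left. Indeed, (\ref{MM}) and (\ref{DD}) say that $R_1$ commutes
with $M_{\ov1}M_{\ov2}$ and $D_{\ov2}D_{\ov1}$. Conjugating by $S^{\,i-1}$, we see
that $R_i$ commutes with $M_{\ov i}M_{\ov{i+1}}$ and $D_{\ov{i+1}}D_{\ov i}$ for
$i<k$. It also commutes with every other copy $X_{\ov j}$: by (\ref{comm}) if
$j\ge i+2$, and because they act in different tensor factors if $j<i$. So it
commutes with $M_{\ov{1\to k}}D_{\ov{k\to1}}$.
\end{remark}

We end with a comparison with the earlier work. Theorems~\ref{main} and
\ref{wick}, with Remark~\ref{side}, contain Theorems 18 (normal ordering), 20
(Wick formula) and 21 (Capelli identities) of \cite{GSZ}. Multiplying (\ref{cap})
by primitive idempotents of the Hecke algebra gives the identities of \cite{JLM},
as explained in \cite{Z,GSZ}. We do not discuss the results of \cite{GSZ} on
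characteristic subalgebras.

The line (\ref{two}) is our only computation with the relations of $\WW_h$ in the
proofs of the two theorems. It is not new: it appears in an equivalent form in
\cite[Section~3]{GPeS}, and the later proofs start from it as well. Their main
step is to pass from it to the exchange formula
\begin{equation}
D_{\ov{i\to1}}\,\hL_{\ov{i+1}}
=\hL_{\ov{i+1}}\,D_{\ov{i\to1}}\,J_{i+1}^{-1}+h\,D_{\ov{i\to1}}\,\PP_{i+1}.
\label{exch}
\end{equation}
For $h=1$ this is done in \cite{JLM} by evaluating a product of conjugated
$R$-matrices and a telescoping sum, and in \cite[Lemma~19]{GSZ} by an induction
which merges two remainder terms at each step. The case $h=0$ is treated
separately in \cite[Lemma~17 and Theorem~18]{GSZ}, by means of shifted
Jucys--Murphy elements. The one-term relation of Lemma~\ref{lem} replaces all
these computations. Formula (\ref{exch}) was not needed above, but it follows at
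once: it is the equality $\theta_1y^i=y^i\theta_{i+1}$ multiplied by $S^{\,i}$ on
the left and by $J_{i+1}^{-1}$ on the right.

\end{document}
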